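# Bianchi Class B Universe Models in $f(T)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $f(T)$ gravity in the Bianchi universes of class B, namely types III, IV, V, VI$_h$ and VII$_h$. Apart from special cases, these geometries have been thought to require a linear $f$ or a constant torsion scalar. We show that every class B metric carries a real homogeneous teleparallel connection that solves the antisymmetric field equations for all $f$, and we find all such connections. On a branch that exists for every type, we prove a cosmic no-hair theorem with explicit rates for a wide class of functions $f$. Neither small data nor a diagonal metric is assumed. We also reconstruct $f(T)$ for the diagonal perfect fluid models, which include shear-free universes with anisotropic curvature. Type VI$_{-1/9}$ has an additional branch, on which the final Hubble constant is not fixed by the past.

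## I. Introduction

The accelerated expansion of the universe [1] may be due to a cosmological constant, to a new fluid, or to a change in the law of gravity. In $f(T)$ gravity the torsion scalar $T$ of the teleparallel action is replaced by a function of it, which can produce both early and late acceleration [2, 3]. This theory depends on the tetrad and not only on the metric [4]. Its field equations therefore have an antisymmetric part, which the tetrad must solve (see [5] for a review).

Rodrigues, Houndjo, Sáez-Gómez and Rahaman [6] reconstructed $f(T)$ for several anisotropic universes using diagonal tetrads. For Bianchi type III they found only two possibilities: $f$ is linear or $T$ is constant. In both cases the equations are those of General Relativity (GR) with a cosmological constant.

Later work treated the stability and the general spin connection of type I [7, 8], and gave consistent Kantowski–Sachs tetrads [9]. Some particular class B geometries are also known. They include the open Friedmann tetrads [10], tetrads for some diagonal metrics [5], and type III geometries with an extra rotational symmetry [11, 12]. The general homogeneous problem was examined by van den Hoogen, Coley and McNutt [13]. They found consistent connections for all of class A. For class B they concluded that, outside special cases, the antisymmetric equations reduce the theory to GR.

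In the present work we solve the class B problem, with the same notion of homogeneity as in [13], and reach the opposite conclusion. The antisymmetric equations can be solved for every class B metric, and we list all their homogeneous solutions. We then show that the remaining equations have solutions with non-constant torsion, extend Wald's no-hair theorem [14] to them, and carry out the reconstruction that was obstructed in [6].

Three ideas are borrowed. Symmetric tetrads are described by homomorphisms into the Lorentz group, as in [10]. Rotations and boosts are combined into a self-dual connection, as in [15]. The late time analysis follows Wald in using a monotone quantity, although the expansion itself no longer serves this purpose.

Section II gives the equations of a homogeneous universe. Section III classifies the class B connections and treats the initial value problem. Section IV contains the no-hair theorem, the reconstruction and the exceptional type. Section V presents the conclusions.

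## II. Basic definitions and equations of motion

We use the signature $(-+++)$ and $\kappa=8\pi G$. Let $\nabla$ be the Levi-Civita connection, and let $\hat\nabla$ be the flat metric connection for which the tetrad is parallel. The contorsion $C_X=\nabla_X-\hat\nabla_X$ has components $C_{\mu\nu\tau}=g(C_{e_\mu}e_\nu,e_\tau)$ and trace $v_\tau=C^\mu{}_{\mu\tau}$. The torsion scalar is

$$T=C^{\mu\nu\tau}C_{\nu\mu\tau}-v^\mu v_\mu. \tag{1}$$

The gravitational Lagrangian is $-f(T)/2\kappa$, with $f$ smooth. A flat Friedmann universe has $T=6H^2$, so the function used in [6] is $-f(-T)$. We write

$$F=f_T,\qquad U=f-TF,\qquad E=2TF-f.$$

The field equations take the standard form [4, 5]

$$FG_{\mu\nu}+\tfrac12Ug_{\mu\nu}+\left(C_{\mu\nu\tau}-g_{\mu\nu}v_\tau+g_{\mu\tau}v_\nu\right)\nabla^\tau F=\kappa\Theta_{\mu\nu}, \tag{2}$$

where the energy momentum tensor $\Theta$ is symmetric.

Let $g=-dt^2+h(t)$, where $h(t)$ is a left-invariant metric on a simply connected three-dimensional Lie group. We require $\hat\nabla$ to be invariant too, so that $T=T(t)$. In an invariant orthonormal frame with $e_0=\partial_t$,

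$$\begin{aligned}\nabla_{e_i}e_0&=K_{ij}e_j,&\nabla_{e_i}e_j&=K_{ij}e_0+\Gamma_i\times e_j,\\ \hat\nabla_{e_i}e_0&=b_{ij}e_j,&\hat\nabla_{e_i}e_j&=b_{ij}e_0+r_i\times e_j.\end{aligned} \tag{3}$$

Put $k=K-b$ and $\gamma_{ij}=(\Gamma_i-r_i)\cdot e_j$. The term with $\nabla F$ in (2) has spatial components $\dot F(k_{ij}-\delta_{ij}\operatorname{tr}k)$. Its $0j$ components are $\dot F\,(\sum_i\gamma_i\times e_i)_j$, and its $j0$ and $00$ components vanish. Wherever $\dot F\neq0$, the antisymmetric equations are therefore

$$b_{ij}=b_{ji},\qquad\gamma_{ij}=\gamma_{ji}. \tag{4}$$

We call a connection *admissible* if it obeys (4). It then solves the antisymmetric equations for every $f$.

For symmetric spatial tensors, define

$$Q(X,Y)=\operatorname{tr}X\operatorname{tr}Y-\operatorname{tr}(XY),\qquad Q(X)=Q(X,X)=\tfrac23(\operatorname{tr}X)^2-|X^\circ|^2,$$

where $X^\circ$ is the trace-free part. When (4) holds, $C_{e_0}$ cancels from (1), which becomes $T=Q(k)-Q(\gamma)$.

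Let $D$ be the Levi-Civita connection of $h$. The connection that $\hat\nabla$ induces on a slice is $D_{e_i}-\gamma_i\times$. Since $\hat\nabla$ is flat, this connection has curvature $b_i\times b_j$, and the exterior covariant derivative of $b$ with respect to it vanishes. Contracting these Gauss and Codazzi equations and using (4) gives

$${}^3R=Q(\gamma)-Q(b),\qquad D^jb_{ij}=0. \tag{5}$$

Hence

$$T=Q(K)-2Q(K,b)-{}^3R=Q(k)+W,\qquad W\equiv-{}^3R-Q(b). \tag{6}$$

Write $\theta=\operatorname{tr}K$, $\sigma=K^\circ$, $\rho=\Theta_{00}$ and $\Pi_{ij}=\Theta_{ij}$. The symmetric equations are

$$F\left[Q(K)+{}^3R\right]=2\kappa\rho+U, \tag{7}$$

$$F\,D^jK_{ij}=\kappa\Theta_{0i}, \tag{8}$$

$$F\left(\dot K+\theta K+{}^3\mathrm{Ric}\right)+\dot Fk=\kappa\Pi+\tfrac12\left[U+\kappa\rho-\kappa\operatorname{tr}\Pi\right]\mathbb 1. \tag{9}$$

Dots act on mixed components in a time-independent basis. The trace of (9), combined with (7), gives

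$$F\dot\theta+\dot F\operatorname{tr}k=-\tfrac32F|\sigma|^2+\tfrac12F\,{}^3R-\tfrac\kappa2(3\rho+\operatorname{tr}\Pi). \tag{10}$$

The left side of (2) is divergence free for an admissible connection, which is a case of the Bianchi identity of [16]. Indeed, the normal and tangential components of its divergence are multiples of $\dot F[T-Q(K)+2Q(K,b)+{}^3R]$ and $\dot FD^jb_{ij}$. Both vanish by (5) and (6).

## III. Field equations for Bianchi class B models

### A. The admissible connections

A class B Lie algebra $\mathfrak g$ is one for which $\operatorname{tr}\operatorname{ad}\neq0$. The kernel of $\operatorname{tr}\operatorname{ad}$ is a two-dimensional abelian ideal $\mathfrak u$ [17]. Taking $e_2,e_3\in\mathfrak u$, we have

$$[e_2,e_3]=0,\qquad[e_1,e_I]=M_{IJ}e_J,\qquad\operatorname{tr}M=2a>0\qquad(I,J=2,3).$$

If the symmetric part of $M$ has eigenvalues $a\pm s$, then

$${}^3R=-6a^2-2s^2,\qquad\sum_i\Gamma_i\times e_i=2ae_1,\qquad\dot a=-K_{11}a. \tag{11}$$

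The eigenvectors $\ell$ of $M$, viewed as complex covectors on $\mathfrak u$, do not depend on the metric. Neither does the ratio $\lambda/a$ for an eigenvalue $\lambda$. The eigenvalues are equal in types IV and V, non-real in type VII$_h$, and real and distinct in type VI$_h$. They are $(0,2a)$ in type III $=$ VI$_{-1}$ and $(-2a,4a)$ in type VI$_{-1/9}$.

Set $Z_i=r_i+\mathrm ib_i\in\mathbb C^3$, and let $Z_0$ be the corresponding time component of the connection. The Lorentz bracket becomes the cross product. Thus flatness means that, for fixed $X,Y\in\mathfrak g$,

$$Z(X)\times Z(Y)=Z([X,Y]),\qquad\partial_tZ(X)+Z_0\times Z(X)=0. \tag{12}$$

By (11), the six conditions (4) become

$$\sum_ie_i\times Z_i=-2ae_1. \tag{13}$$

The diagonal tetrad of [6] has $Z=0$ and violates (13). This is the origin of the restriction found there.

Since $[e_2,e_3]=0$, the vectors $Z_2$ and $Z_3$ are linearly dependent. The $e_1$ component of (13) shows that they do not both vanish. So $Z_I=\ell_I\zeta$ with $\ell\ne0$ and $\zeta\neq0$. The remaining spatial part of (12) says that, for some $\lambda$,

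$$M\ell=\lambda\ell,\qquad Z_1\times\zeta=\lambda\zeta. \tag{14}$$

Equation (13) says that, for some number $\zeta_0$,

$$\ell_2\zeta_3-\ell_3\zeta_2=-2a,\qquad Z_1=\zeta_0e_1+\zeta_1(\ell_2e_2+\ell_3e_3). \tag{15}$$

Inserting (15) in the $e_1$ component of $Z_1\times\zeta=\lambda\zeta$ gives

$$(\lambda+2a)\,\zeta_1=0. \tag{16}$$

There are three cases.

**i. Regular branches.** Let $\lambda\neq0$ and $\zeta_1=0$. Then $\zeta$ is an eigenvector of $e_1\times$, so it is proportional to $e_2+\mathrm i\varepsilon e_3$ with $\varepsilon=\pm1$. Equations (14) and (15) can be solved exactly when $\ell_3\neq\mathrm i\varepsilon\ell_2$, and they give

$$Z_1=\mathrm i\varepsilon\lambda e_1,\qquad Z_I=\frac{2a\,\ell_I}{\ell_3-\mathrm i\varepsilon\ell_2}\,(e_2+\mathrm i\varepsilon e_3). \tag{17}$$

**ii. Type III with $\lambda=0$.** Here $\zeta_1=0$ by (16), and $\zeta_0=0$ by (14). The covector $\ell$ is real up to a factor. In a frame with $\ell=(1,0)$,

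$$Z_1=Z_3=0,\qquad Z_2=\zeta_2e_2-2ae_3. \tag{18}$$

**iii. Type VI$_{-1/9}$ with $\lambda=-2a$.** Now $\zeta_1$ need not vanish. With $\ell=(1,0)$, the other two components of $Z_1\times\zeta=\lambda\zeta$ give

$$Z_1=-\zeta_2e_1+\zeta_1e_2,\quad Z_2=\zeta_1e_1+\zeta_2e_2-2ae_3,\quad Z_3=0,\qquad\zeta_1^2+\zeta_2^2=-4a^2. \tag{19}$$

It remains to impose the second equation in (12). A solution $Z_0$ exists exactly when the homomorphism $Z:\mathfrak g\to\mathbb C^3$ moves within one orbit of $SO(3,\mathbb C)$. In particular, the line spanned by $\ell$ must be constant in time.

For $\lambda\neq0$ this condition is also sufficient. Fix $\ell$ and $X\in\mathfrak g\setminus\mathfrak u$. Then $Z(X)\times\zeta=\lambda_X\zeta$ with a constant $\lambda_X\ne0$. In the language of $\mathfrak{sl}(2,\mathbb C)$, the element $\zeta$ is nilpotent and can be conjugated to the standard raising operator. Conjugation by $\exp(c\zeta)$, for a unique $c$, then makes $Z(X)$ diagonal, with entries fixed by $\lambda_X$. All such pairs therefore form one orbit with trivial stabilizer, and $Z_0$ exists and is unique.

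In case ii, the nonzero vectors of a given square form one orbit. So the condition is that the dual covector $e^2$ equals $S(t)$ times a fixed covector, with $S^2(\zeta_2^2+4a^2)$ constant.

The spacetime is simply connected, so each of these flat connections has a global real parallel tetrad. Finally, $M$ always has a nonzero eigenvalue, and $\ell_3=\mathrm i\varepsilon\ell_2$ cannot hold for both signs. We have proved the following result.

**Theorem 1.** *The admissible connections of a class B metric are exactly these:*

- *the connections (17), with a constant eigendirection $\ell$ and a constant sign $\varepsilon$;*
- *in type III, the connections (18), subject to the condition just stated;*
- *in type VI$_{-1/9}$, the connections (19), with otherwise arbitrary smooth functions $\zeta_1(t),\zeta_2(t)$.*

*Every class B metric $-dt^2+h(t)$ has an admissible connection.*

The last assertion holds for all times, as the following normal form shows. Choose the phase of $\ell$ and rotate $e_2,e_3$ so that $\ell=(\ell_+,-\mathrm i\varepsilon\ell_-)$ with $\ell_\pm$ real. With $\lambda_r=\operatorname{Re}\lambda$, equation (17) gives

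$$b=\varepsilon\operatorname{diag}\big(\lambda_r,\,2a\chi,\,2a(1-\chi)\big),\qquad\chi=\frac{\ell_+}{\ell_++\ell_-}. \tag{20}$$

The sign of $\ell_+\ell_-$ is fixed by $\varepsilon$ and the orientation of $\operatorname{Re}\ell\wedge\operatorname{Im}\ell$, so it is independent of the metric. It is reversed by conjugating $(\lambda,\ell)$. If $\ell_+\ell_-\geq0$, the denominator in (17) never vanishes and $0\leq\chi\leq1$.

We call a regular branch *principal* if $\varepsilon=-1$, $\lambda_r>0$ and $\ell_+\ell_-\geq0$. Every class B group has a principal branch, and it is defined for every metric. On such a branch $B\equiv-b$ is positive semidefinite, and

$$Q(B)=4a\lambda_r+8a^2\chi(1-\chi),\qquad W=2\left[s^2-(\lambda_r-a)^2\right]+2(2a-\lambda_r)^2-8a^2\chi(1-\chi)\geq0. \tag{21}$$

To see the inequality, note first that $|\lambda_r-a|\leq s$. If $\ell$ is real up to a factor, then $\chi(1-\chi)=0$. Otherwise $\lambda_r=a$, and $8\chi(1-\chi)\leq2$.

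### B. The initial value problem

On a regular branch, $b$ is a smooth function of $h$. Consider vacuum or a comoving fluid with $p=w\rho$, so that $\rho\propto V^{-1-w}$, where $V=\sqrt{\det h}$. By (6), $\dot T$ equals $2Q(k,\dot K)$ plus a function of $(h,K)$. Thus (9) prescribes

$$F\dot K+2f_{TT}\,Q(k,\dot K)\,k$$

as a function of $(h,K)$. This linear expression in $\dot K$ is invertible exactly when

$$F\neq0,\qquad\Delta\equiv F+2f_{TT}Q(k)\neq0. \tag{22}$$

Together with $\dot h=2hK$, we obtain a smooth system of ordinary differential equations. By the Bianchi identity, the errors in (7) and (8) obey a linear homogeneous system, so the constraints are preserved. Hence, *on each regular branch, all data satisfying (7), (8) and (22) have a unique local evolution.*

These solutions are in general different from those of GR. Take $T_1>0$ at which $F$, $f_{TT}$ and $E'$ are nonzero and $E>0$, and take $w\neq-1$. Set $K=H\mathbb 1$ with $6H^2=T_1$, multiply any $h$ by a large constant, and define $\rho$ by (7). The equations approach the flat Friedmann ones, for which $E'\dot T=-3H(1+w)E\neq0$. So solutions with $\rho>0$ and $\dot F\neq0$ exist in every class B type.

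### C. Diagonal metrics

Consider

$$ds^2=-dt^2+A_1^2dx^2+A_2^2e^{-2\alpha x}dy^2+A_3^2e^{-2\alpha'x}dz^2, \tag{23}$$

with $\alpha\neq0$ and $\alpha+\alpha'>0$. This is type V for $\alpha'=\alpha$ and type VI$_h$ otherwise. The type III metric of [6] is the case $\alpha'=0$.

Parametrize the unit hyperboloid in $\mathbb R^{1,2}$ by

$$N^0+N^1=e^{-\xi},\qquad N^0-N^1=e^{\xi}+Y^2e^{-\xi},\qquad N^2=Ye^{-\xi}.$$

The parallel tetrad of the branch $\lambda=\alpha/A_1$, $\ell=(1,0)$ is

$$\vartheta^\mu=N^\mu dt+\varepsilon A_1\left(\partial_\xi N^\mu dx+\partial_YN^\mu dy\right)\quad(\mu=0,1,2),\qquad\vartheta^3=A_3e^{-\alpha'x}dz, \tag{24}$$

evaluated at $\xi=\alpha x+\ln(A_1/A_2)$ and $Y=(\alpha+\alpha')y$. The group acts on (24) by constant Lorentz transformations. The only nonzero components of $\gamma$ are $\gamma_{23}=\gamma_{32}=\alpha'/A_1$. With $L=\operatorname{diag}(\alpha,\alpha+\alpha',0)$,

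$$b=\frac{\varepsilon L}{A_1},\qquad{}^3\mathrm{Ric}=-\frac{\alpha'(\alpha+\alpha')\mathbb 1+(\alpha-\alpha')L}{A_1^2}. \tag{25}$$

This gives a direct check of (4) and (5).

For a comoving perfect fluid, (8) reads $(\alpha+\alpha')K_{11}=\alpha K_{22}+\alpha'K_{33}$. Up to constant rescalings, its general solution is

$$A_1=Ae^{\alpha\varphi},\quad A_2=Ae^{(\alpha+\alpha')\varphi},\quad A_3=A,\qquad K=H\mathbb 1+\dot\varphi L, \tag{26}$$

where $A(t)$ and $\varphi(t)$ are arbitrary and $H=\dot A/A$. All the trace-free tensors in (9) are now multiples of $L^\circ$. With $\psi=\dot\varphi-\varepsilon/A_1$, the trace-free part of (9) is the single equation

$$F\left[\ddot\varphi+\theta\dot\varphi-\frac{\alpha-\alpha'}{A_1^2}\right]+\dot F\psi=0,\qquad\theta=3H+(2\alpha+\alpha')\dot\varphi. \tag{27}$$

The torsion scalar is

$$T=6H^2+4(2\alpha+\alpha')H\psi+2\alpha(\alpha+\alpha')\psi^2+\frac{2\alpha'^2}{A_1^2}. \tag{28}$$

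Equations (7) and (10) then give $\rho$ and $p$.

## IV. Late time behavior and reconstruction of $f(T)$

### A. De Sitter asymptotics

Let us take an arbitrary class B metric on a principal branch. The form $Q$ has Lorentzian signature, with forward cone $\mathcal C=\{X:Q(X)>0,\ \operatorname{tr}X>0\}$. By (21), $B\in\mathcal C$. We make three assumptions.

**(H1)** On an interval $(T_-,T_+)\subset(0,\infty)$ we have $F>0$ and $E'=F+2Tf_{TT}>0$. The function $E$ vanishes at a point $T_0=6H_0^2$ of this interval, with $H_0>0$. Moreover $\Phi\equiv F\sqrt T\to\infty$ as $T\to T_+$.

**(H2)** The matter is homogeneous and obeys the dominant and strong energy conditions. In particular $|\Theta_{\mu\nu}|\leq\rho$ and $\rho+\operatorname{tr}\Pi\geq0$. Tilt and anisotropic stress are allowed.

**(H3)** At $t=0$ we have $T\in(T_-,T_+)$ and $k\in\mathcal C$.

Assumption (H1) holds for $f=2\Lambda+T+cT^n$ with $\Lambda>0$, $c\geq0$ and $n\geq1$. It also holds for the dark energy models $f=T+cT^n$ with $c>0$ and $n<1/2$ [3], taking $T_-$ just below $T_0$.

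Since $k=K+B$, the condition $k\in\mathcal C$ holds whenever $\theta>0$ and $Q(K)\geq0$. For $f=T+2\Lambda$, the constraint (7) forces $Q(K)>0$, so Wald's condition $\theta>0$ suffices.

We write $\beta=\operatorname{tr}B=2a+\lambda_r$ and $P=F\operatorname{tr}k$. A subscript $0$ on $F$, $\Phi$ or $E'$ denotes the value at $T_0$.

#### 1. A monotone quantity

Consider an interval starting at $t=0$ on which $k\in\mathcal C$. Using (6), the constraint (7) can be written in two ways:

$$2F\,Q(K,k)=f+2\kappa\rho, \tag{29}$$

$$E(T)=2\kappa\rho+2F\left[W+Q(B,k)\right]. \tag{30}$$

Both $B$ and $k$ lie in $\mathcal C$, so $Q(B,k)>0$. Then (21) and (30) give $T>T_0$.

The function $\Phi$ is increasing, because $\Phi'=E'/(2\sqrt T)$. Integrating $f'=\Phi/\sqrt T$ from $f(T_0)=2\Phi_0\sqrt{T_0}$ gives $f\geq2\Phi_0\sqrt T$. It follows from (29) that

$$Q(k)>Q(K,k)\geq\frac{\Phi_0\sqrt T}{F},\qquad P^2\geq\tfrac32F^2Q(k)\geq\tfrac32\Phi_0\Phi(T). \tag{31}$$

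In particular $P\geq P_0\equiv3H_0F_0$.

By (11), $\dot\beta=-K_{11}\beta$. Thus (10) becomes

$$\dot P=-F\mathcal D-\tfrac\kappa2(3\rho+\operatorname{tr}\Pi),\qquad\mathcal D=\beta K_{11}+\tfrac32|\sigma|^2+\tfrac12|{}^3R|. \tag{32}$$

The term $\beta K_{11}$ has no definite sign. To control it, let $m=K+\frac12B$. Then

$$Q(m)=Q(K,k)+\tfrac14Q(B)>0,\qquad Q(m,k)=Q(K,k)+\tfrac12Q(B,k)>0,$$

so $m\in\mathcal C$. From $(\operatorname{tr}m)^2\geq\frac38Q(B)$ and $\beta^2\geq\frac32Q(B)$ we obtain

$$\beta\operatorname{tr}m\geq\tfrac34Q(B)\geq3a\lambda_r.$$

Next, $K_{11}=\frac13\operatorname{tr}m-\frac16\beta+\sigma_{11}$. Since $\sigma_{11}^2\leq\frac23|\sigma|^2$, we have $\beta\sigma_{11}\geq-\frac18\beta^2-\frac43|\sigma|^2$. Therefore

$$\mathcal D\geq\tfrac19\beta\operatorname{tr}m+\tfrac23a\lambda_r-\tfrac7{24}\beta^2+\tfrac16|\sigma|^2+\tfrac12|{}^3R|.$$

Put $\Xi=3a^2+(\lambda_r-a)^2=\beta^2-6a\lambda_r$, so that $\Xi\leq\frac12|{}^3R|$. Since $8a\lambda_r\leq\beta^2$,

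$$\Xi+\tfrac23a\lambda_r-\tfrac7{24}\beta^2=\tfrac{17}{24}\beta^2-\tfrac{16}3a\lambda_r\geq\tfrac1{24}\beta^2\geq\tfrac1{24}\Xi.$$

Combining these estimates with (H2), we arrive at

$$\dot P\leq-F\left(\tfrac19\beta\operatorname{tr}m+\tfrac16|\sigma|^2+\tfrac1{48}|{}^3R|\right)-\kappa\rho. \tag{33}$$

#### 2. Bounds and global existence

By (33), $P\leq P(0)$. Then (31) and (H1) confine $T$ to a compact subinterval of $[T_0,T_+)$. On it, $F$ and $E'$ have positive upper and lower bounds.

So $\operatorname{tr}k=P/F$ is bounded above, while $Q(k)$ has a positive lower bound by (31). Hence $k$ stays in a compact subset of $\mathcal C$, and by continuity it never leaves the cone.

Since $\operatorname{tr}m>0$, we have $\beta<2\operatorname{tr}k$. Therefore $B$ and $K$ are bounded, and (30) bounds $\rho$. The inequality $Q(m)\geq Q(K,k)$ gives a positive lower bound for $\operatorname{tr}m$.

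Finally, $0<Q(k)\leq T$ by (6) and (21). So $\Delta$ in (22) is a convex combination of $F$ and $E'$, and it is bounded away from zero. On a finite time interval, the bound on $K$ keeps $h$ in a compact set of metrics. In vacuum, or for a comoving fluid with $-\frac13\leq w\leq1$, the solution of Section III B therefore exists for all $t\geq0$.

#### 3. Convergence

Let the solution be defined for all $t\ge0$, and put $\mathcal X=\beta+|\sigma|^2+|{}^3R|+\rho$. The symbol $\lesssim$ will denote an inequality up to a time-independent positive factor.

By (33) and the bounds above, $\mathcal X\lesssim-\dot P$. Since $W\leq|{}^3R|$, equation (30) gives $T-T_0\lesssim\mathcal X$. The identity

$$P^2=\tfrac32F^2\left(T-W+|\sigma+B^\circ|^2\right)$$

then yields $0\leq P-P_0\lesssim\mathcal X$. Thus $P-P_0$ decays exponentially, and so does $\int_t^\infty\mathcal X\,dt'$.

The Cauchy–Schwarz inequality on unit intervals shows that $|\sigma|$ is integrable. Also, $\theta=P/F-\beta$ gives $|\theta-3H_0|\lesssim\mathcal X$. So $|K-H_0\mathbb 1|$ is integrable, and $e^{-2H_0t}h$ converges to a positive definite metric.

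#### 4. Rates

Write $\delta=e^{-H_0t}$. The convergence just proved implies $V\asymp\delta^{-3}$. By scaling, $a$, $B$ and $\dot B$ are $O(\delta)$, while ${}^3\mathrm{Ric}$ and its time derivative are $O(\delta^2)$.

Energy conservation and (H2) give

$$\dot\rho+2H_0\rho\lesssim\left(|K-H_0\mathbb 1|+a\right)\rho.$$

Hence $\rho=O(\delta^2)$, and (30) gives $T-T_0=O(\delta)$.

The trace-free part of (9) can be written as

$$\frac{d}{dt}(VFk^\circ)=V\left[F(\dot B^\circ+\theta B^\circ)-F\,{}^3\mathrm{Ric}^\circ+\kappa\Pi^\circ\right]=O(V\delta).$$

Thus $\sigma=O(\delta)$ and $K-H_0\mathbb 1=O(\delta)$. Since $U(T_0)=6H_0^2F_0$, the right side of the linear system for $\dot K$ in Section III B is now $O(\delta)$. Its inverse is bounded, so $\dot K$ and $\dot F$ are $O(\delta)$. The same trace-free equation then gives

$$\frac{d}{dt}(VF\sigma)=V\left[-\dot FB^\circ-F\,{}^3\mathrm{Ric}^\circ+\kappa\Pi^\circ\right]=O(V\delta^2),$$

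and so $\sigma=O(\delta^2)$.

Finally, we insert $Q(B,k)=2H_0\beta+O(\delta^2)$ in (30), and $T=\frac23(\theta+\beta)^2+O(\delta^2)$ follows from (6). This gives

$$T=T_0+\frac{4H_0F_0}{E_0'}\,\beta+O(\delta^2),\qquad\theta=3H_0-\frac{2T_0f_{TT}(T_0)}{E_0'}\,\beta+O(\delta^2). \tag{34}$$

We collect these results.

**Theorem 2 (cosmic no-hair).** *Consider a solution of any class B type on a principal branch, and assume (H1)–(H3). In vacuum, or for a comoving fluid with $-\frac13\leq w\leq1$, the solution exists for all $t\geq0$. For any matter obeying (H2), a solution defined for all $t\geq0$ has the following properties:*

- *$e^{-2H_0t}h(t)$ converges to a positive definite metric;*
- *$|\sigma|+|{}^3\mathrm{Ric}|+\rho=O(e^{-2H_0t})$;*
- *the expansions (34) hold, and $e^{H_0t}\beta$ tends to a positive limit.*

None of these solutions has constant torsion. If $f_{TT}(T_0)\neq0$, the expansion approaches its limit as the inverse of the scale factor. In GR the approach is at least as fast as the inverse square.

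### B. Power law solutions

In (26), take $A_1=t$ and $\dot\varphi=q/t$ with $q\neq\varepsilon$. Then $H=(1-\alpha q)/t$ and $\theta=[3+(\alpha'-\alpha)q]/t$, while (28) gives $T=T_*/t^2$. Suppose that $T_*>0$. Equation (27) is solved by $f\propto T^n$, where

$$n=1+\frac{2q+(\alpha'-\alpha)(1+q^2)}{2(q-\varepsilon)}. \tag{35}$$

The density scales as $t^{-2n}$. For $n\ne0$ and $\theta\neq0$, conservation gives $p=w\rho$ with $1+w=2n/[3+(\alpha'-\alpha)q]$.

As an example, take $\alpha=1$, $\alpha'=2$, $q=0$ and $\varepsilon=-1$. We obtain an exact dust solution of $f=T^{3/2}$:

$$ds^2=-dt^2+t^2\left(dx^2+e^{-2x}dy^2+e^{-4x}dz^2\right),\qquad T=\frac{36}{t^2},\qquad\kappa\rho=\frac{18}{t^3}. \tag{36}$$

It can be checked by hand. Here $F=9/t$, $U=-108/t^3$, $k=\operatorname{diag}(2,4,1)/t$ and ${}^3\mathrm{Ric}=-\operatorname{diag}(5,3,6)/t^2$. Both sides of (7) equal $-72/t^3$, and both sides of (9) equal $-45\,\mathbb 1/t^3$.

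### C. General diagonal solutions

Let $A(t)$ and $\varphi(t)$ be arbitrary, and compute $T(t)$ from (28). Equation (27) is linear and of first order in $F$, so

$$F(t)=F_1\exp\left[-\int\frac{\ddot\varphi+\theta\dot\varphi-(\alpha-\alpha')A_1^{-2}}{\psi}\,dt\right],\qquad f=f_1+\int F\dot T\,dt. \tag{37}$$

Where $\dot T\neq0$, this defines $f$ as a function of $T$. The remaining equations only determine $\rho$ and $p$. This proves the following statement.

**Theorem 3 (reconstruction).** *On any interval where $\psi\neq0$ and $\dot T\neq0$, the tetrad (24) with scale factors (26) is a comoving perfect fluid solution of $f(T)$ gravity. The functions $f$ for which this holds, with $F\ne0$, are exactly those in (37), with constants $F_1\neq0$ and $f_1$.*

#### A special case: vanishing shear

For $\varphi=0$ all directions expand at the same rate, and

$$F=F_1\exp\left[-\varepsilon(\alpha-\alpha')\int\frac{dt}A\right],\qquad\kappa(\rho+p)=2F\left[-\dot H+\varepsilon(\alpha-\alpha')\frac HA-\frac{\alpha^2}{A^2}\right]. \tag{38}$$

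Take $\varepsilon=-1$ and $\alpha>0$. Then (28) shows that $\dot T<0$ whenever $H>0$ and $\dot H\leq0$. Every such expansion history, including that of the $\Lambda$CDM model, can therefore occur without shear in a type III or VI$_h$ universe containing only a perfect fluid. The equation of state is an output of the construction.

In GR, a shear-free universe with anisotropic curvature needs anisotropic matter stress [18]. Here that stress is supplied by the term $\dot Fb$ in (9).

### D. On Bianchi type VI$_{-1/9}$ solutions

The restriction to a branch in Theorem 2 cannot simply be removed. Take $\alpha=-2$ and $\alpha'=4$ in (23), so that $a=1/A_1$. In (19), choose $\zeta_2=\mathrm iu$ and $\zeta_1=\sqrt{u^2-4a^2}$, where $u(t)$ is any real function with $|u|>2a$. Then

$$b=u\operatorname{diag}(-1,1,0),\qquad K=H\mathbb 1+\varsigma\operatorname{diag}(-1,1,0),$$

where $\varsigma=2\dot\varphi$. Put $\Lambda(T)=U/2F$. In vacuum, equations (7), (10), (11) and (6) become

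$$\varsigma^2+12a^2=3H^2-\Lambda(T),\quad\frac{d(FH)}{dt}=-F(\varsigma^2+4a^2),\quad\dot a=(\varsigma-H)a,\quad4\varsigma u=\frac EF-48a^2. \tag{39}$$

The remaining equation is

$$F(\dot\varsigma+3H\varsigma+12a^2)+\dot F(\varsigma-u)=0. \tag{40}$$

Where $\varsigma\neq0$, it follows by differentiating the first equation of (39) and using the others.

We may therefore *prescribe* $T(t)$. The first three equations in (39) determine $\varsigma<0$, $H$ and $a$, and the last one defines $u$. Put $\mathcal Y=\varsigma^2+12a^2$. The requirement $|u|>2a$ holds if $6\mathcal Y<|E/F|$, because $48a^2+8a|\varsigma|\leq6\mathcal Y$.

Choose $T_1>0$ at which $F>0$, $U>0$, $E\neq0$ and $f_{TT}\neq0$. Such a point exists under (H1) if $f$ is nonlinear on $[T_0,T_+)$. Indeed, $U'=-Tf_{TT}$, so $U$ keeps its positive value $T_0F_0$ until $f_{TT}$ first ceases to vanish.

Start with $T\equiv T_1$, $H>0$, $\varsigma<0$ and $6\mathcal Y<|E/F|$. While $T$ is constant, (40) says that $V\varsigma$ decreases, so $\varsigma$ stays negative. Also $\dot H\leq-\mathcal Y/3$ and $\mathcal Y=3H^2-\Lambda$. Hence $\mathcal Y$ decreases to zero, the solution is global to the future, and $3H^2\to\Lambda(T_1)$.

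Now let $T$ pass smoothly and monotonically from $T_1$ to a nearby value $T_2$ during $1\leq t\leq2$. The equations for $FH$ and $a$ contain $T$ but not $\dot T$. By continuous dependence, the strict inequalities above persist up to $t=2$, and afterwards the previous argument applies again. Since $\Lambda'=-ff_{TT}/2F^2$ is nonzero at $T_1$, we obtain the last result.

**Theorem 4.** *If such a point $T_1$ exists, there is a family of future-global vacuum solutions of type VI$_{-1/9}$ whose tetrads coincide for $0\le t\leq1$ and whose limiting Hubble constants fill an open interval.*

Arbitrary functions of time in $f(T)$ tetrads were found earlier in [19]. In the present family the free function is the torsion scalar itself, and it changes the metric.

## V. Conclusion

We have found all homogeneous solutions of the antisymmetric field equations of $f(T)$ gravity in Bianchi class B. They are governed by the eigenvectors of the structure matrix, and they exist for every metric. The type III restriction found in [6] is thus a property of the diagonal tetrad, and the general class B obstruction reported in [13] does not hold. Solution (36) is an explicit example with nonlinear $f$ and varying torsion.

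On the principal branches, which exist for all class B types, expanding universes satisfying (H1)–(H3) approach de Sitter space at the rates given in Theorem 2. For diagonal perfect fluid models, $f(T)$ is reconstructed by two quadratures. In type VI$_{-1/9}$ there is a branch on which even the final Hubble constant is undetermined.

Two questions remain open. We have proved only local existence on the regular branches that are not principal, so their global behavior is not settled. We have also not studied inhomogeneous perturbations of any of these solutions.
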